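\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tp}{top}

\newcommand{\D}{\mathsf{D}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}

\numberwithin{equation}{section}

\begin{document}

\title[The order of magnitude of $k$-wise Davenport constants]
{The Order of Magnitude of the $k$-wise Davenport Constants of $C_n^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-wise Davenport constant $\mathsf{D}_k(G)$ of a finite abelian group $G$ is the least length that forces a sequence over $G$ to contain $k$ disjoint non-empty zero-sum subsequences.
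It is proved that, for all $n\ge 2$, $r\ge 1$, and $k\ge 2$, both $\mathsf{D}_k(C_n^r)$ and its excess over $r(n-1)+1$ lie between two absolute positive multiples of $kn(1+r/\log k)$.
No arithmetic condition is imposed on $n$, and the upper bound holds for each group of exponent $n$ and rank $r$.
The proof also yields an extension of the Hamming bound for binary codes to arbitrary finite abelian groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{int}

This paper is concerned with the size of the $k$-wise Davenport constants.
Given a finite abelian group $G$ and $k\in\N$, one asks how long a sequence over $G$ must be in order that $k$ disjoint non-empty zero-sum subsequences can always be extracted from it.
The answer is denoted by $\D_k(G)$, and $\D_1(G)$ is the Davenport constant $\D(G)$.

These constants go back to F.~Halter-Koch \cite{HK}, who showed that they govern the growth of certain counting functions of algebraic integers.
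By the work of Ch.~Delorme, O.~Ordaz, and D.~Quiroz \cite{DOQ}, they also control the inductive method for $\D(G)$.
Their values are known for groups of rank at most two and for some special families; see \cite{FS}, and see the paper of S.~C.~Yiu \cite{Yiu} for recent results in rank three.

For large rank even their order of magnitude has been unclear.
M.~Freeze and W.~A.~Schmid \cite{FS} proved that $\D_k(G)-k\exp(G)$ is eventually constant, and they gave general upper and lower bounds.
For $G=C_n^r$, their lower bound exceeds $\D^{\ast}(G)=r(n-1)+1$ by about $kn+n\sqrt{r/2}$, whereas the bound $\D_k(G)\le k\D(G)$ has order $krn$.
For general $n$ the latter fact is itself recent: G.~Wang \cite{Wang} proved $\D(C_n^r)\le \frac{16}{5}rn$, removing a factor $\log n$ from the 1969 estimate of P.~van Emde Boas and D.~Kruyswijk \cite{vEBK}.
For $n=2$, coding theory closes the gap. A.~Plagne and W.~A.~Schmid \cite{PS} showed that, as $r\to\infty$, the lower and the upper limit of $\D_k(C_2^r)/r$ both have order $k/\log k$.

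We determine the order of magnitude for each $n$, uniformly in all three parameters.
Our main result, Theorem \ref{om_thm}, states that there is an absolute constant $c>0$ such that, for all $n\ge 2$, $r\ge1$, and $k\ge 2$,
\begin{equation}
\label{int_eq}
\D^{\ast}(C_n^r)+c\,kn\Big(1+\frac{r}{\log k}\Big)\ \le\ \D_k(C_n^r)\ \le\ 232\,kn\Big(1+\frac{r}{\log k}\Big).
\end{equation}
The upper bound holds for each group of exponent $n$ and rank $r$. For bounded $k$ it reduces to Wang's bound, with a worse constant.
Already for $k=2$, the lower bound replaces the term of order $n\sqrt{r}$ in \cite{FS} by one of order $nr$.

The upper bound comes from a result on short zero-sum subsequences: over a group of exponent $n$ and rank $r$, each sequence of length at least $85vn\,12^{r/v}$ has a non-empty zero-sum subsequence of length at most $8vn$, for each $v\in\N$.
The usual passage to a subgroup and a quotient is not suited to this problem, since it multiplies the lengths obtained in the two steps.
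Instead, we write $n=mq$ with a prime power $q$.
We show that $m$ times the sum of a subsequence is again the sum of a subsequence, provided that a certain polynomial of low degree does not vanish.
We then solve the remaining problem, in a group of exponent $q$, subject to this polynomial condition.
The first step alone gives a Hamming bound for all finite abelian groups (Theorem \ref{ub_thm_ham}).

For arbitrary $G$ we prove a lower bound of order $k\exp(G)+k\D^{\ast}(G)/\log k$.
We match it up to a constant when $\D^{\ast}(G)$ is comparable to the product of rank and exponent, and up to a factor logarithmic in the rank for $p$-groups.
We do not obtain a matching upper bound for all groups (see Remark \ref{om_rem}).

Section \ref{prel} fixes the notation.
The upper bounds are proved in Section \ref{ub} and the lower bounds in Section \ref{lb}; the origins of the methods are indicated there.
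In Section \ref{om} we combine them.

\section{Preliminaries}
\label{prel}

Our notation for groups and invariants follows \cite{FS}.

\subsection{General notions}
We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $[a,b]$ for the set of integers from $a$ to $b$.
Logarithms are natural, and $\e$ is their base.

Groups are written additively. A non-trivial finite abelian group $G$ is isomorphic to $C_{n_1}\oplus\dots\oplus C_{n_r}$ with $1<n_1\mid\dots\mid n_r$, where $C_n$ is cyclic of order $n$.
Its \emph{rank} is $\mathsf{r}(G)=r$, its \emph{exponent} is $\exp(G)=n_r$, and $\D^{\ast}(G)=1+\sum_{i=1}^r(n_i-1)$.
Clearly,
\begin{equation}
\label{prel_eq_star}
\exp(G)\le \D^{\ast}(G)\le \mathsf{r}(G)\exp(G)\quad\text{and}\quad \log|G|\le \D^{\ast}(G).
\end{equation}

Suppose that $G$ is a $p$-group. We denote by $[g]$ the element of the group algebra $\F_p[G]$ that corresponds to $g\in G$, and by $I$ the augmentation ideal.
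As in J.~E.~Olson's work \cite{Olson}, we have $\F_p[G]\cong\F_p[y_1,\dots,y_r]/(y_1^{n_1},\dots,y_r^{n_r})$, where $I$ corresponds to $(y_1,\dots,y_r)$. Hence
\begin{equation}
\label{prel_eq_ideal}
I^{\D^{\ast}(G)}=0\quad\text{and}\quad \dim_{\F_p}\F_p[G]/I^{\rho}\le\binom{r+\rho-1}{r}\quad\text{for }\rho\in\N .
\end{equation}

\subsection{Sequences}
A \emph{sequence} over $G$ is a finite unordered list of elements of $G$, repetitions being allowed.
We write it as $S=\prod_{i\in\Omega}g_i$ with a finite index set $\Omega$; its \emph{length} is $|\Omega|$.
Subsequences are given by subsets $X\subset\Omega$, and they are \emph{disjoint} if these subsets are.
We put $\sigma(X)=\sum_{i\in X}g_i$ and speak of a \emph{zero-sum} subsequence if $\sigma(X)=0$.

\subsection{Set functions}
Let $A$ be a finite set and $\F$ a field.
Each function $f\colon 2^A\to\F$ has a unique representation
\begin{equation}
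\label{prel_eq_mob}
f(J)=\sum_{Y\subset J}\widehat f(Y),\qquad\text{namely with}\qquad \widehat f(Y)=\sum_{J\subset Y}(-1)^{|Y\setminus J|}f(J).
\end{equation}
We write $\deg f<t$ if $\widehat f(Y)=0$ whenever $|Y|\ge t$.
This means that $f$ is a polynomial of degree less than $t$ in the indicator vector $\mathbf{1}_J$.

\subsection{The invariants}

\begin{definition}
Let $G$ be a finite abelian group and let $k,\ell\in\N$.
\begin{enumerate}
\item $\D_k(G)$ is the least $N$ such that all sequences over $G$ of length $N$ contain $k$ disjoint non-empty zero-sum subsequences.
\item $\s_{\le\ell}(G)$ is the least $N$ such that all sequences over $G$ of length $N$ contain a zero-sum subsequence with length in $[1,\ell]$. It is finite for $\ell\ge\exp(G)$.
\end{enumerate}
\end{definition}

We use the standard inequalities
\begin{equation}
\label{prel_eq_basic}
\D^{\ast}(G)+(k-1)\exp(G)\le \D_k(G)\le (k-1)\ell+\s_{\le\ell}(G).
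\end{equation}
For the first one see \cite[Section 4]{FS}. The second one is obtained by removing short zero-sum subsequences one at a time.
Following \cite[Section 5]{FS}, $\D_0(G)\in\N_0$ is the value of $\D_k(G)-k\exp(G)$ for all large $k$.

\section{Upper bounds}
\label{ub}

\subsection{A Hamming bound}

Our starting point is the following lemma.
The linear algebra in its proof is that used for the Sperner capacity of directed cycles by A.~R.~Calderbank et al.\ \cite{CFGLS} and A.~Blokhuis \cite{Blokhuis}.
The additional point is to keep track of the coordinates in which a carry occurs, since these control the length.

\begin{lemma}
\label{ub_lem_carry}
Let $G$ be a finite abelian group, $\prod_{i\in\Omega}g_i$ a sequence over $G$ of length $N$, $\F$ a field, $m\ge2$, and $b\in\N_0$.
For $\alpha\in[0,m-1]^{\Omega}$, let $\tp(\alpha)=\{i\in\Omega\colon\alpha_i=m-1\}$.
Suppose that $Q\subset[0,m-1]^{\Omega}$ satisfies
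\[
|Q|>|G|\sum_{j=0}^{b}\binom{N}{j}(m-1)^{N-j}.
\]
Then there exist $\alpha\in Q$ and, with $A=\tp(\alpha)$, a function $f\colon 2^A\to\F$ such that $f(\emptyset)\neq0$, $\deg f<|A|-b$, and the following holds.
\begin{itemize}
\item[$(\ast)$] If $f(J)\neq0$, then there is a set $X$ with $J\subset X\subset\Omega$, $|X|\le m|J|$, and $\sigma(X)=m\sigma(J)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\delta_j$ be the indicator function of $j$ on $[0,m-1]$, with the index read modulo $m$.
Let $U$ be the space of functions $[0,m-1]\to\F$ whose values add up to $0$; it has dimension $m-1$.
For $T\subset\Omega$, let $E_T$ be the span of the functions
\[
\beta\mapsto\prod_{i\in T}\delta_{m-1}(\beta_i)\prod_{i\in\Omega\setminus T}\varphi_i(\beta_i),\qquad \varphi_i\in U,
\]
on $[0,m-1]^{\Omega}$. Then $\dim E_T=(m-1)^{N-|T|}$. So $E=\sum_{|T|\le b}E_T$ satisfies $|Q|>|G|\dim E$.

By the pigeonhole principle, the map $\beta\mapsto\sum_{i}\beta_ig_i$ is constant on some $Q'\subset Q$ with $|Q'|>\dim E$.
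Hence there is a non-zero function $u\colon[0,m-1]^{\Omega}\to\F$, vanishing outside $Q'$, such that $\sum_{\beta}u(\beta)\psi(\beta)=0$ for each $\psi\in E$.
Among all $\alpha$ with $u(\alpha)\neq0$ choose one for which the integer $\sum_i\alpha_i$ is maximal, and let $A=\tp(\alpha)$.

For $X\subset\Omega$, let $\alpha^X$ arise from $\alpha$ by adding $1$ modulo $m$ in the coordinates in $X$. As integer vectors,
\[
\alpha^X=\alpha+\mathbf{1}_X-m\mathbf{1}_{X\cap A}.
\]
If $u(\alpha^X)\neq0$, then the choices of $Q'$ and of $\alpha$ give
\begin{equation}
\label{ub_eq_carry}
\sigma(X)=m\sigma(X\cap A)\quad\text{and}\quad|X|\le m|X\cap A|.
\end{equation}
For $J\subset A$ we set
\[
f(J)=\sum_{X\subset\Omega,\ X\cap A=J}(-1)^{|X\setminus A|}u(\alpha^X).
\]
Property $(\ast)$ follows from \eqref{ub_eq_carry}.
Also by \eqref{ub_eq_carry}, only $X=\emptyset$ contributes to $f(\emptyset)$, whence $f(\emptyset)=u(\alpha)\neq0$.

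Finally, let $Y\subset A$ with $|Y|\ge|A|-b$, and put $T=A\setminus Y$. Then
\[
\begin{split}
(-1)^{|Y|}\widehat f(Y)&=\sum_{X\subset\Omega\setminus T}(-1)^{|X|}u(\alpha^X)\\
&=\sum_{\beta}u(\beta)\prod_{i\in T}\delta_{m-1}(\beta_i)\prod_{i\in\Omega\setminus T}(\delta_{\alpha_i}-\delta_{\alpha_i+1})(\beta_i).
\end{split}
\]
This is $0$, since $|T|\le b$ and $\delta_{\alpha_i}-\delta_{\alpha_i+1}\in U$. Thus $\deg f<|A|-b$.
\end{proof}

\begin{theorem}
\label{ub_thm_ham}
Let $G$ be a finite abelian group of exponent $n\ge2$, and let $a\in\N$.
If a sequence over $G$ of length $N$ has no zero-sum subsequence with length in $[1,an]$, then
\[
\sum_{j=0}^{a}\binom{N}{j}\frac{1}{(n-1)^{j}}\le|G|.
\]
In particular, $\D_k(G)\le(2k-1)\,n\,\lceil\log|G|/\log k\rceil$ for each $k\ge2$.
\end{theorem}
\begin{proof}
Assume that the inequality fails.
Then Lemma \ref{ub_lem_carry} applies with $m=n$, $b=0$, $Q=\{\alpha\colon|\tp(\alpha)|\le a\}$, and any field.
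Since $\widehat f(A)=0$ and $f(\emptyset)\neq0$, there is a non-empty $J\subset A$ with $f(J)\neq0$.
The set $X$ given by $(\ast)$ satisfies $1\le|X|\le an$ and $\sigma(X)=n\sigma(J)=0$, a contradiction.

Now let $a=\lceil\log|G|/\log k\rceil$ and $N=kan$. Then $\binom{N}{a}\ge(kn)^a>(n-1)^a|G|$.
Hence $\s_{\le an}(G)\le kan$, and \eqref{prel_eq_basic} gives the bound for $\D_k(G)$.
\end{proof}

\begin{remark}
For $n=2$, Theorem \ref{ub_thm_ham} is the Hamming bound for binary linear codes.
For $a=N$ it gives $\D(G)\le1+n\log|G|$, which is essentially the bound of \cite{vEBK}.

There is also a link to sunflowers. If $n$ distinct $a$-sets with the same sum form a sunflower, then the union of the petals has sum $0$.
So sunflower theorems yield bounds of a similar shape, with a further factor depending on $n$. See \cite{BHL} for the Erd\H{o}s--Szemer\'edi conjecture, and \cite{Friends}, which reports a proof of the Erd\H{o}s--Rado conjecture by OpenAI.
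For $C_n^r$, this route and Theorem \ref{ub_thm_ham} both involve $\log|G|=r\log n$, whereas \eqref{int_eq} has $r$.
\end{remark}

\subsection{Technical results}

To remove the factor $\log n$, we use Lemma \ref{ub_lem_carry} with a proper divisor $m$ of the exponent, in the following form.

\begin{proposition}
\label{ub_prop_ex}
Let $G$ be a finite abelian group, $\F$ a field, and $m,a,t\in\N$ with $t\le a$.
Let $\prod_{i\in\Omega}g_i$ be a sequence over $G$ of length $N\ge2am|G|^{1/t}$.
Then there exist $A\subset\Omega$ with $|A|=a$ and $f\colon2^A\to\F$ such that $f(\emptyset)\neq0$, $\deg f<t$, and $(\ast)$ holds.
\end{proposition}
\begin{proof}
For $m=1$, take any $A$ of size $a$ and $f=1$. Let $m\ge2$, and put $K=2|G|^{1/t}$ and $w_j=\binom{N}{j}(m-1)^{N-j}$.
For $j\in[1,a]$ we have $N-j+1>Kam-a\ge Ka(m-1)$, and so
\[
\frac{w_{j-1}}{w_j}=\frac{j(m-1)}{N-j+1}<\frac1K .
\]
As $K\ge2$, it follows that $\sum_{j=0}^{a-t}w_j<2K^{-t}w_a\le w_a/|G|$.
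Thus Lemma \ref{ub_lem_carry} applies with $b=a-t$ and $Q=\{\alpha\colon|\tp(\alpha)|=a\}$, a set of size $w_a$.
\end{proof}

Next, we find short zero-sum subsequences over a $p$-group on which a given function of low degree does not vanish.
For a non-trivial finite abelian $p$-group $H$ we set
\[
\rho(H)=\left\lceil\frac{\D^{\ast}(H)}{\exp(H)}\right\rceil\quad\text{and}\quad
\mathsf{b}(H)=\binom{\mathsf{r}(H)+\rho(H)-1}{\mathsf{r}(H)}.
\]
By \eqref{prel_eq_star} we have $\rho(H)\le\mathsf{r}(H)$, and hence $\mathsf{b}(H)\le4^{\mathsf{r}(H)}$.

Counting dimensions modulo a power of the augmentation ideal is F.~Petrov's version \cite{Petrov} of the method of \cite{CLP,EG}; compare D.~Zakharov's work \cite{Zakharov} on the Erd\H{o}s--Ginzburg--Ziv problem.
Random disjoint sets, each supplying one piece of a configuration, are familiar from work on sunflowers \cite{ALWZ}.

\begin{proposition}
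\label{ub_prop_p}
Let $H$ be a finite abelian $p$-group of exponent $q>1$, and let $v\in\N$.
Let $\prod_{i\in A}h_i$ be a sequence over $H$ with $|A|\ge41vq\,\mathsf{b}(H)^{1/v}$.
Let $f\colon2^A\to\F_p$ satisfy $f(\emptyset)\neq0$ and $\deg f<vq$.
Then there is a set $J\subset A$ with
\[
1\le|J|\le8vq,\qquad\sigma(J)=0,\qquad f(J)\neq0 .
\]
\end{proposition}
\begin{proof}
Let $R=\F_p[H]$, let $I$ be its augmentation ideal, and write $\rho=\rho(H)$ and $\mathsf{b}=\mathsf{b}(H)$.
By \eqref{prel_eq_ideal}, we have $I^{\rho q}=0$ and $\dim R/I^{\rho}\le\mathsf{b}$.
Put $K=2\mathsf{b}^{1/v}$, $w=\lceil2vK\rceil$, and $y=2v+w$.

\smallskip
\noindent\textbf{Step 1:} Linear relations.
Let $Y\subset A$ with $|Y|=y$. To each $2v$-subset $C$ of $Y$ we attach a vector $\phi_Y(C)$, with coordinates in $R/I^{\rho}$ indexed by the sets $T\subset Y$ with $|T|<v$.
Its coordinate at $T$ is the class of $[\sigma(C)]$ if $T\subset C$, and $0$ otherwise.
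Call $C$ \emph{exceptional in $Y$} if $\phi_Y(C)$ is not in the $\F_p$-span of the vectors $\phi_Y(C')$ with $C'\neq C$.

For $j\in[1,2v]$ we have $\binom{y}{j-1}/\binom{y}{j}=j/(y-j+1)\le2v/w\le1/K$.
The vectors of the exceptional sets are linearly independent. Since $K\ge 2$, their number is therefore at most
\[
\mathsf{b}\sum_{j=0}^{v-1}\binom{y}{j}\le\mathsf{b}\binom{y}{2v}\sum_{i>v}K^{-i}\le\mathsf{b}K^{-v}\binom{y}{2v}\le\frac12\binom{y}{2v}.
\]

As $w\le5v\mathsf{b}^{1/v}$, we have $2v+8qw\le|A|$.
Choose, uniformly at random, pairwise disjoint subsets $B,W_1,\dots,W_{8q}$ of $A$ with $|B|=2v$ and $|W_j|=w$, and let $Y_j=B\cup W_j$.
For each $j$, conditionally on $Y_j$, the set $B$ is a uniformly distributed $2v$-subset of $Y_j$.
So the expected number of $j$ such that $B$ is exceptional in $Y_j$ is at most $4q$.
After renumbering, we can thus fix the sets in such a way that $B$ is not exceptional in $Y_j$ for any $j\in[1,4q]$.

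For each of these $j$ we get coefficients $c_j(C)\in\F_p$, indexed by the $2v$-subsets $C$ of $Y_j$, such that
\begin{equation}
\label{ub_eq_rel}
c_j(B)=1\quad\text{and}\quad\sum_{C\supset T}c_j(C)[\sigma(C)]\in I^{\rho}\quad\text{for all }T\subset Y_j\text{ with }|T|<v .
\end{equation}

\smallskip
\noindent\textbf{Step 2:} Multiplying the relations.
Let $W=W_1\cup\dots\cup W_{4q}$ and $P=R[x_i\colon i\in B\cup W]$. Let $\mathfrak{m}$ be the ideal of $P$ generated by all $x_i-1$. We set
\[
u_j=\sum_{C}c_j(C)[\sigma(C)]\prod_{i\in C}x_i\qquad\text{and}\qquad u=u_1\cdots u_{4q}.
\]
Since $\prod_{i\in C}x_i=\sum_{T\subset C}\prod_{i\in T}(x_i-1)$, we get from \eqref{ub_eq_rel} that $u_j\in\mathfrak{m}^v+I^{\rho}P$.
A product of $q$ elements of $I^{\rho}P$ is $0$. Consequently $u\in\mathfrak{m}^{3vq}$.

Write $u=\sum_{\nu}\kappa_{\nu}\,[\sum_i\nu_ih_i]\,x^{\nu}$, where $\nu$ ranges over $\N_0^{B\cup W}$ and $\kappa_{\nu}\in\F_p$.
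Expanding in powers of the $x_i-1$, we obtain
\begin{equation}
\label{ub_eq_taylor}
\sum_{\nu}\kappa_{\nu}\Big[\sum_i\nu_ih_i\Big]\prod_i\binom{\nu_i}{\mu_i}=0\qquad\text{for all }\mu\in\N_0^{B\cup W}\text{ with }\sum_i\mu_i<3vq .
\end{equation}

\smallskip
\noindent\textbf{Step 3:} Eliminating the common set $B$.
Consider the $\F_p$-valued function
\[
F(\nu)=\prod_{i\in B}\Bigg(\sum_{j=0}^{q-1}(-1)^j\binom{\nu_i}{j}\Bigg)\cdot\sum_{Z\subset W}\widehat f(Z)\prod_{i\in Z}\nu_i .
\]
It is a linear combination of functions $\prod_i\binom{\nu_i}{\mu_i}$ with $\sum_i\mu_i<2v(q-1)+vq<3vq$. So \eqref{ub_eq_taylor} yields
\begin{equation}
\label{ub_eq_sum}
\sum_{\nu}\kappa_{\nu}F(\nu)\Big[\sum_i\nu_ih_i\Big]=0 .
\end{equation}
For $j<q$, by Lucas' theorem, $\binom{\nu_i}{j}$ modulo $p$ depends only on $\nu_i$ modulo $q$.
Hence the factor of $F(\nu)$ belonging to $i\in B$ is $1$ if $q\mid\nu_i$, and $0$ otherwise.

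Suppose that $\kappa_{\nu}F(\nu)\neq0$. Then $\sum_i\nu_i=8vq$, and $q\mid\nu_i$ for $i\in B$.
As the sets $W_j$ are disjoint, we also have $\nu_i\le1$ for $i\in W$.
With $J_{\nu}=\{i\in W\colon\nu_i=1\}$, it follows that
\[
|J_{\nu}|\le8vq,\qquad\sum_i\nu_ih_i=\sigma(J_{\nu}),\qquad F(\nu)=f(J_{\nu}).
\]
The only monomial of $u$ that contains no variable indexed by $W$ arises from choosing $C=B$ in each factor.
It contributes $f(\emptyset)[0]\neq0$ to \eqref{ub_eq_sum}.
This contribution has to cancel. So there is some $\nu$ with $\kappa_{\nu}F(\nu)\neq0$, $J_{\nu}\neq\emptyset$, and $\sigma(J_{\nu})=0$, and $J=J_{\nu}$ is as required.
\end{proof}

\subsection{Main results}

We now combine the two propositions.

\begin{theorem}
\label{ub_thm_gen}
Let $G$ be a finite abelian group of exponent $n$, and let $q>1$ be a prime power dividing $n$.
Put $H=(n/q)G$ and $\Theta=\mathsf{b}(H)\,|G|^{1/q}$.
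\begin{enumerate}
\item For each $v\in\N$, we have $\s_{\le8vn}(G)\le85vn\,\Theta^{1/v}$.
\item For each $k\ge2$, we have $\D_k(G)\le93kn\,\lceil\log\Theta/\log k\rceil$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Let $p$ be the prime dividing $q$, and let $m=n/q$. Then $H=mG$ is a $p$-group of exponent $q$.
Let $\prod_{i\in\Omega}g_i$ be a sequence over $G$ of length $\lceil84vn\Theta^{1/v}\rceil$, which is at most $85vn\Theta^{1/v}$.
Put $t=vq$ and $a=\lceil41vq\,\mathsf{b}(H)^{1/v}\rceil$. Then
\[
2am|G|^{1/t}\le84vn\,\mathsf{b}(H)^{1/v}|G|^{1/(vq)}\le|\Omega|.
\]
Let $A$ and $f$ be given by Proposition \ref{ub_prop_ex} with $\F=\F_p$.
We apply Proposition \ref{ub_prop_p} to $f$ and the sequence $\prod_{i\in A}(mg_i)$ over $H$.
It gives a set $J\subset A$ with $1\le|J|\le8vq$, $m\sum_{i\in J}g_i=0$, and $f(J)\neq0$.
By $(\ast)$, there is a set $X\subset\Omega$ with $1\le|X|\le8vn$ and $\sum_{i\in X}g_i=0$.

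\noindent
2. For $v=\lceil\log\Theta/\log k\rceil$ we have $\Theta^{1/v}\le k$. By 1.\ and \eqref{prel_eq_basic}, it follows that $\D_k(G)\le8(k-1)vn+85kvn\le93kvn$.
\end{proof}

It remains to choose $q$. As in B.~Girard's work \cite{Girard} on $\D(C_n^r)$ for fixed $r$, we use the fact that $n$ has a prime power divisor of size at least a constant times $\log n$.

\begin{theorem}
\label{ub_thm_rank}
Let $G$ be a finite abelian group of exponent $n\ge2$ and rank $r$. For all $v\in\N$ and $k\ge2$,
\[
\s_{\le8vn}(G)\le85vn\,12^{r/v}\qquad\text{and}\qquad\D_k(G)\le232\,kn\Big(1+\frac{r}{\log k}\Big).
\]
\end{theorem}
\begin{proof}
Let $q$ be the largest prime power dividing $n$. Then $n$ divides $\lcm(1,\dots,q)$, and $\lcm(1,\dots,q)\le3^q$ by a result of D.~Hanson \cite{Hanson}.
Thus $|G|^{1/q}\le n^{r/q}\le3^r$.
As $\mathsf{b}(H)\le4^{\mathsf{r}(H)}\le4^r$, we get $\Theta\le12^r$.
Both claims follow from Theorem \ref{ub_thm_gen}, since $93\log12<232$.
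\end{proof}

The first inequality does not cover zero-sum subsequences of length at most $n$.
That case belongs to a question of N.~Alon and M.~Dubiner \cite{AD} and is not needed here; see D.~Han and H.~Zhang \cite{HZ} for recent work on it.

\section{Lower bounds}
\label{lb}

We give two constructions. The first one applies to all groups and is effective for large $k$. The second one deals with $k=2$.

Sparse random $0$-$1$ vectors were used by J.~Bitz, S.~Griffith, and X.~He \cite{BGH} to avoid zero-sum subsequences of one prescribed length over $C_n^r$.
We adapt the density to each invariant factor and exclude a whole range of lengths.

\begin{theorem}
\label{lb_thm_gen}
Let $G$ be a non-trivial finite abelian group and $d=\D^{\ast}(G)-1$.
\begin{enumerate}
\item For each integer $\ell\ge\exp(G)$, we have $\s_{\le\ell}(G)\ge\ell\,(\e^{d/(10\ell)-1}-1)$.
\item For each $k\ge2$, we have $\D_k(G)\ge kd/(50\log k)$.
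\end{enumerate}
\end{theorem}
\begin{proof}
1. Let $x=\ell\,\e^{d/(10\ell)-1}$. We may assume that $x>\ell$, so that $N=\lceil x\rceil-1$ satisfies $\ell\le N<x$.
Write $G=C_{n_1}\oplus\dots\oplus C_{n_r}$ as in Section \ref{prel}.
We choose $N$ random elements of $G$ with all coordinates independent; the $j$-th coordinate is $1$ with probability $n_j/(5\ell)$, and $0$ otherwise.

Let $X\subset[1,N]$ with $\ell/2\le|X|\le\ell$.
If the $j$-th coordinate of $\sigma(X)$ vanishes, then either none or at least $n_j$ of the terms in $X$ have $j$-th coordinate $1$.
This has probability at most
\[
\e^{-n_j/10}+\frac{(n_j/5)^{n_j}}{n_j!}\le\e^{-(n_j-1)/10}.
\]
Indeed, for $n_j=2$ the inequality reads $\e^{-1/5}+2/25\le\e^{-1/10}$, which is true.
Increasing $n_j$ by one multiplies the first summand by $\e^{-1/10}$ and the second one by at most $\e/5<\e^{-1/10}$.

Thus $\sigma(X)=0$ has probability at most $\e^{-d/10}$, while the number of sets $X$ is at most $(\e N/\ell)^{\ell}<\e^{d/10}$.
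So we can fix a sequence such that no $X$ with $\ell/2\le|X|\le\ell$ has sum $0$.

Let $X_0$ be of maximal size among the possibly empty sets with sum $0$ and size less than $\ell/2$.
Suppose that $X$ is disjoint from $X_0$, with $1\le|X|\le\ell$ and $\sigma(X)=0$.
Then $|X|<\ell/2$. Hence $X\cup X_0$ has sum $0$ and size less than $\ell$, and therefore size less than $\ell/2$. This contradicts the choice of $X_0$.
Deleting the terms in $X_0$, we get $\s_{\le\ell}(G)\ge N-|X_0|+1\ge x-\ell$.

\noindent
2. Let $z=d/(31\log k)$. If $z<\exp(G)$, then $\D_k(G)\ge k\exp(G)>kz$ by \eqref{prel_eq_basic}.
Otherwise $\ell=\lfloor z\rfloor\ge\exp(G)\ge2$, and so $\ell\ge2z/3$.
We have $d/(10\ell)-1\ge3.1\log k-1\ge\log(k+1)$, whence $\s_{\le\ell}(G)\ge k\ell$ by 1.
Thus there is a sequence of length $k\ell-1$ whose non-empty zero-sum subsequences all have length greater than $\ell$.
It cannot contain $k$ disjoint ones, and so $\D_k(G)\ge k\ell\ge2kd/(93\log k)$.
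\end{proof}

For $C_2^r$, lower bounds for $\D_2$ amount to binary intersecting codes (see \cite{PS}).
The next lemma makes such codes usable for each $n$.
By a \emph{relation} among $h_1,\dots,h_L\in C_n^{s}$ we mean a non-zero vector $y\in(\mathbb{Z}/n\mathbb{Z})^L$ with $\sum_iy_ih_i=0$.

\begin{lemma}
\label{lb_lem_pair}
Let $n\ge2$, and let $h_1,\dots,h_L\in C_n^s$ be such that no two relations among them have disjoint supports.
Then $\D_2(C_n^{L+s})\ge2L(n-1)+1$.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_L$ be a basis of $C_n^L$, and consider the sequence $\prod_{i=1}^Le_i^{n-1}(e_i+h_i)^{n-1}$ over $C_n^L\oplus C_n^s$.
Suppose that a non-empty zero-sum subsequence uses $x_i$ of the terms $e_i$ and $y_i$ of the terms $e_i+h_i$.
Then $x_i+y_i\in\{0,n\}$, and the value is $n$ exactly when $y_i\neq0$.
Moreover, $y$ is a relation.
Two disjoint subsequences of this kind would thus both use $n$ of the $2n-2$ terms belonging to some index $i$, which is impossible.
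\end{proof}

For $n=2$, the existence of the required codes is a result of J.~Koml\'os (see \cite{CL}).
We extend his counting argument so as to treat all prime divisors of $n$ at once.

\begin{theorem}
\label{lb_thm_two}
There is an absolute constant $c_1>0$ such that, for all $n\ge2$ and $r\ge1$,
\[
\D_2(C_n^r)\ge\D^{\ast}(C_n^r)+c_1rn .
\]
If $n$ has no prime divisor less than $r$, then $\D_2(C_n^r)\ge2\lfloor(2r+1)/3\rfloor(n-1)+1$.
\end{theorem}
\begin{proof}
For a prime $p$ and $0<\delta<1-1/p$, the number of vectors in $\F_p^L$ of weight at most $\delta L$ is at most $p^{H_p(\delta)L}$, where
\[
H_p(\delta)=\delta\log_p(p-1)-\delta\log_p\delta-(1-\delta)\log_p(1-\delta)<1
\]
is the $p$-ary entropy. We have $H_p(3/5)\to3/5$ as $p\to\infty$.
So there is an absolute constant $\gamma<1$ that is an upper bound for $\log_43$, for $H_2(2/5)$, and for all $H_p(3/5)$ with $p$ odd.

Let $L\in\N$ and $s\ge\gamma L+2$, and choose $h_1,\dots,h_L\in C_n^s$ independently and uniformly.
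For a prime $p\mid n$, the vectors of order $p$ in $(\mathbb{Z}/n\mathbb{Z})^L$ are the $(n/p)z$ with $0\neq z\in\F_p^L$.
Each of them is a relation with probability $p^{-s}$, and these events are independent for two vectors with disjoint supports.
Consider the following events.
\begin{itemize}
\item For a given odd $p$, some relation of order $p$ has weight at most $3L/5$.
\item Some relation of order $2$ has weight at most $2L/5$.
\item Two relations of order $2$ have disjoint supports.
\end{itemize}
Their probabilities are at most $p^{-2}$, $2^{-2}$, and $3^L4^{-s}\le1/16$, respectively.
As $\sum_pp^{-2}+1/16<1$, we can fix the $h_i$ such that none of them occurs.

Assume that two relations have disjoint supports. Passing to multiples, we may suppose that both have prime order.
The orders are not both $2$, so the weights add up to more than $3L/5+2L/5=L$, a contradiction.
Hence Lemma \ref{lb_lem_pair} applies.
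For $r\ge4$ we take $L=\lfloor(r-2)/(1+\gamma)\rfloor$ and $s=r-L$, and we get
\[
\D_2(C_n^r)-\D^{\ast}(C_n^r)\ge(2L-r)(n-1)\ge\Big(\frac{1-\gamma}{1+\gamma}\,r-6\Big)(n-1).
\]
By \eqref{prel_eq_basic}, the left-hand side is at least $n$ for each $r$. The first claim follows.

For the second claim, let $L=\lfloor(2r+1)/3\rfloor\le r$ and $s=r-L\ge\lfloor L/2\rfloor$, and take $h_i=(1,i,\dots,i^{s-1})$.
The Vandermonde determinant of any $s$ of these vectors is a unit modulo $n$.
So each relation has weight at least $s+1>L/2$, and Lemma \ref{lb_lem_pair} applies again.
\end{proof}

\section{The order of magnitude}
\label{om}

We can now prove the result announced in Section \ref{int}.

\begin{theorem}
\label{om_thm}
There is an absolute constant $c>0$ such that, for all $n\ge2$, $r\ge1$, and $k\ge2$,
\[
\D^{\ast}(C_n^r)+c\,kn\Big(1+\frac{r}{\log k}\Big)\le\D_k(C_n^r)\le232\,kn\Big(1+\frac{r}{\log k}\Big).
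\]
\end{theorem}
\begin{proof}
The upper bound is contained in Theorem \ref{ub_thm_rank}.
Let $M=\D_k(C_n^r)-\D^{\ast}(C_n^r)$ and $d=r(n-1)$, so that $d\ge rn/2$ and $\D^{\ast}(C_n^r)\le2d$.
By \eqref{prel_eq_basic} we have $M\ge kn/2$. It thus suffices to bound $M$ from below by an absolute multiple of $krn/\log k$.

If $k/\log k\ge200$, then Theorem \ref{lb_thm_gen}.2 gives
\[
M\ge\frac{kd}{50\log k}-2d\ge\frac{kd}{100\log k}\ge\frac{krn}{200\log k}.
\]
If $k/\log k<200$, then $\D_k(C_n^r)\ge\D_2(C_n^r)$ and Theorem \ref{lb_thm_two} give $M\ge c_1rn\ge c_1krn/(200\log k)$.
\end{proof}

Our bounds also determine the scale of $\s_{\le\ell}(C_n^r)$.
Taking $v=\lfloor\ell/(8n)\rfloor\ge\ell/(16n)$ in Theorem \ref{ub_thm_rank} and using Theorem \ref{lb_thm_gen}.1, we obtain the following.

\begin{corollary}
For all $n\ge2$, $r\ge1$, and $\ell\ge8n$,
\[
\e^{rn/(20\ell)-1}-1\le\frac{\s_{\le\ell}(C_n^r)}{\ell}\le11\,\e^{40rn/\ell}.
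\]
\end{corollary}

Next, we note that the constant $\D_0(G)$ of Freeze and Schmid is exponentially large whenever $\D^{\ast}(G)$ is large compared with the exponent.

\begin{corollary}
Each finite abelian group $G$ of exponent $n$ satisfies
\[
\D_0(G)\ge n\,(\e^{\D^{\ast}(G)/(20n)-2}-2).
\]
\end{corollary}
\begin{proof}
For cyclic $G$ the right-hand side is negative. Otherwise write $G=G'\oplus\langle g\rangle$ with $g$ of order $n$, so that $\D^{\ast}(G')-1=\D^{\ast}(G)-n$.
Let $S$ be a sequence over $G'$ of length $N=\s_{\le2n}(G')-1$ without a zero-sum subsequence with length in $[1,2n]$.
It has at most $j=\lfloor N/(2n)\rfloor$ disjoint non-empty zero-sum subsequences.
For $k>j$, the sequence $Sg^{(k-j)n-1}$ therefore has at most $k-1$ of them.
Hence $\D_k(G)\ge N+(k-j)n\ge kn+N/2$, and the claim follows from Theorem \ref{lb_thm_gen}.1.
\end{proof}

We close with a comparison of our bounds for other groups.

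\begin{remark}
\label{om_rem}
Let $G$ have exponent $n\ge2$ and rank $r$, and let $k\ge2$.
By \eqref{prel_eq_basic} and Theorem \ref{lb_thm_gen}.2, $\D_k(G)$ is at least an absolute positive multiple of
\begin{equation}
\label{om_eq}
kn+\frac{k\,\D^{\ast}(G)}{\log k}.
\end{equation}
\begin{enumerate}
\item If $\D^{\ast}(G)\ge\varepsilon rn$, then by Theorem \ref{ub_thm_rank} the constant $\D_k(G)$ is at most $232/\varepsilon$ times \eqref{om_eq}.
This covers each class of groups of bounded exponent or of bounded rank.
\item Let $G$ be a $p$-group, and take $q=n$ in Theorem \ref{ub_thm_gen}.
With $\rho=\rho(G)\le2\D^{\ast}(G)/n$, we have $\mathsf{b}(G)\le\binom{2r}{\rho}\le(2r)^{\rho}$, and $|G|^{1/n}\le\e^{\rho}$ by \eqref{prel_eq_star}. Hence
\[
\D_k(G)\le93kn+186\log(6r)\,\frac{k\,\D^{\ast}(G)}{\log k}.
\]
\end{enumerate}
We do not know whether \eqref{om_eq} is the order of magnitude of $\D_k(G)$, with absolute constants, for all finite abelian groups.
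\end{remark}

\end{document}
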